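\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\D{\mathbb D}
\newcommand\K{\mathbb K}
\newcommand\ger{\mathfrak}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\cY{\mathcal Y}
\newcommand\Ol{Ol'shanski\u\i{}}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\diag{diag}
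\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\Sym{Sym}

\begin{document}

\title{Boundary Components and Toeplitz $C^*$-Algebras\\ of Complex \Ol{} Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple Lie group of Hermitian type with simply connected complexification, and let $\Gamma$ be its minimal \Ol{} semigroup. The Hardy space of $\Gamma$ is the sum of the holomorphic discrete series in $L^2(G)$. We study the $C^*$-algebra generated by the Toeplitz operators on this space.

For a bounded symmetric domain, Upmeier proved that the irreducible representations of the Toeplitz algebra correspond to the boundary components. We prove that the same holds for $\Gamma$ if and only if $G=\Sp(2n,\R)$ or $G=\SU(n,1)$. For these groups, we determine all irreducible representations and a composition series. In the symplectic case, they involve Hardy spaces of metaplectic covers of Jacobi groups. For every other $G$, we construct an irreducible representation which corresponds to no boundary component.
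\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\noindent
The Wolf--Kor\'anyi boundary theory \cite{wk} has an exact counterpart in operator theory. Upmeier \cite{up,upbook} showed that every boundary component of a bounded symmetric domain carries an irreducible representation of the Toeplitz $C^*$-algebra, given by restricting symbols, and that there are no others. The boundary strata then yield a composition series, on which the Fredholm and index theory of Toeplitz operators rests. There are parallel results for Wiener--Hopf operators \cite{mr,aj}.

\medskip\noindent
The programme of Gel'fand and Gindikin \cite{gg} treats a Hermitian Lie group $G$ as the distinguished boundary of a domain in $G_\C$. If $\Omega\subset\ger g$ is the minimal invariant cone, then $\Gamma=G\cdot\exp i\Omega$ is a semigroup whose Hardy space is the sum of the holomorphic discrete series in $L^2(G)$ \cite{ol,st}. Let $E$ be the projection onto this space. The \emph{Toeplitz algebra} $\cT$ is the $C^*$-algebra generated by the operators $T_f=EfE$, $f\in C_0(G)$.

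Its study was begun by Alldridge and Upmeier \cite{au}, who proved irreducibility and constructed boundary representations for $G=\mathrm{SL}(2,\R)$. Alldridge's thesis \cite{thesis} describes the construction of ideals of $\cT$ associated to boundary strata of $\Gamma$, and the geometry of these strata is the subject of \cite{al}. The question behind this work is whether the boundary of $\Gamma$ accounts for the whole spectrum of $\cT$. To our knowledge, it has remained open. We answer it for every $G$ with $G_\C$ simply connected.

Each face $F$ of $\Omega$ generates a subgroup $G_F$, and $\Gamma$ is partitioned into the components $Y\cdot\exp iF^\circ$, where $Y=gG_F$. We call the sets $Y$ \emph{boundary cosets}. Our main result (Theorem~\ref{th:main}) is this: \emph{the irreducible representations of $\cT$ correspond bijectively to the boundary cosets, via their supports, if and only if $G=\Sp(2n,\R)$ or $G=\SU(n,1)$.} For these two series, we give every irreducible representation explicitly. We show that $\cT$ is of type I, contains the compact operators, and is solvable of length $2n$ and $n+1$, respectively (Theorems~\ref{th:sp} and~\ref{th:su}).

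Two phenomena have no analogue for symmetric domains. The first is a parity rule. For $G=\Sp(2n,\R)$, the faces are indexed by the subspaces $V\subset\R^{2n}$, and $G_F$ is a generalised Jacobi group. If $\dim V$ is odd, then the boundary representation acts on the odd part of the Hardy space of the metaplectic cover of $G_F$. Unless this cover splits, the ordinary Hardy space carries no such representation.

The second is that a limit of faces need not be a face. For all groups outside the two series, a family of three-dimensional faces degenerates to a proper linear section of a larger face. The section carries an irreducible representation of $\cT$ (Theorem~\ref{th:extra}). This is the kind of degeneration which is excluded, for Wiener--Hopf algebras, by the facial compactness assumption of Alldridge and Johansen \cite{aj}. We do not determine the full spectrum for these remaining groups.

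\medskip\noindent
The paper is organised as follows. Section 1 introduces the Hardy spaces of cosets and states Upmeier's theorem in the form we need. We do not rely on the list of faces in the arXiv version of \cite{al}, which is incomplete: it omits, for instance, the faces spanning $\ger{su}(m,1)\subset\ger{su}(n,1)$, $1\le m<n$. For the two series, the faces are easily found directly.

Section 2 treats the symplectic groups. Koufany and \O rsted \cite{ko2} identified the odd Hardy space of the metaplectic group with the Hardy space of a Siegel disc. The space we need is the even one. We show that its projection is nevertheless a multiplier of an algebra to which Upmeier's theorem applies, and we compute its image in each representation.

In section 3, $G$ is arbitrary. We construct representations of $\cT$ on the Hardy spaces of semi-simple subgroups, and obtain the additional representations from them by a limit.

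Section 4 treats $\SU(n,1)$. Here, $E$ is the supremum of infinitely many classical Szeg\H o projections, and the difficulty is that representations need not preserve suprema. We overcome it by averaging over the group. Section 5 combines the results.

\section{Hardy spaces and Toeplitz algebras}

Throughout, $\ger g$ is simple Hermitian, $G_\C$ is simply connected, and $G\subset G_\C$ is the analytic subgroup with Lie algebra $\ger g$. Left and right translations on $L^2$ are denoted by $\mathsf L_g$ and $\mathsf R_g$, and $\K$ is the algebra of compact operators on a separable Hilbert space of infinite dimension.

\subsection{Cosets and their Hardy spaces}

\paragraph{Boundary cosets}
Fix one of the two minimal invariant cones $\Omega\subset\ger g$. It is generated by a minimal nilpotent orbit $\cO$, and every face $F$ of $\Omega$ spans a subalgebra \cite[\S\S\,2.3, 3.2]{al}. Let $G_F$ be the associated analytic subgroup. The \emph{boundary cosets} are the sets $gG_F$, $g\in G$. They include $G$ and its points.

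\paragraph{Hardy spaces}
Let $H\subset G$ be a closed connected subgroup whose Lie algebra is spanned by $\cO\cap\ger h$. Then $H$ is unimodular. Give $Y=gH$ the translated Haar measure. A \emph{line} in $Y$ is a curve $t\mapsto y\exp tX$, where $y\in Y$ and $X\in\cO\cap\ger h$.

Let $H^2(Y)$ consist of those $u\in L^2(Y)$ such that for each $X\in\cO\cap\ger h$ and almost every $y$, the function $u(y\exp tX)$ lies in the Hardy space of the upper half plane. Equivalently, $u$ has non-negative spectrum for each of the groups $\mathsf R_{\exp tX}$. By \Ol's theorem \cite{ol}, \cite[Chapter XIV]{neeb}, $H^2(G)$ is the space of boundary values of the Hardy space of $\Gamma$, and it is the sum of the isotypic components of the holomorphic discrete series. Two-sided translations preserve it, so they define an action of $G\times G$ on $\cT$ with norm continuous orbits.

For $G=\Sp(2n,\R)$ and $d\in\Z$, we define $H^2_d(Y)$ in the same way, using functions of parity $(-1)^d$ on the preimage of $Y$ in the metaplectic group. For even $d$, this is $H^2(Y)$. On any of these spaces, $T_f^Y$ denotes the compression of multiplication by $f|_Y$.

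\begin{lemma}\label{lem:irr}
A non-zero element of $H^2(Y)$ or $H^2_d(Y)$ is non-zero almost everywhere. The operators $T^Y_f$, $f\in C_0(G)$, have no non-trivial reducing subspace.
\end{lemma}

\begin{proof}
By the uniqueness theorem for Hardy functions of one variable, the zero set is invariant, up to null sets, under each $\exp\R X$. These groups generate $H$, so the set is null or conull. If $u$ and $u'$ lie in complementary reducing subspaces, then $\int_Yfu\bar u'=0$ for all $f$. Hence $u\bar u'=0$, and $u=0$ or $u'=0$.
\end{proof}

\paragraph{Supports}
The \emph{support} of a representation $\sigma$ of $\cT$ is the complement of the largest open set $O\subset G$ such that $\sigma(T_f)=0$ for all $f\in C_0(O)$. If $T_f\mapsto T_f^Y$ defines a non-zero representation, then it is irreducible with support $Y$, by Lemma~\ref{lem:irr}.

\subsection{Hereditary subalgebras and direct integrals}\label{sec:cstar}

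Our reference for $C^*$-algebras is \cite{dix}. Let $\cB$ be generated by $1$, an algebra $C_0(X)$, and a projection $E$. The subalgebra generated by the $EfE$ is hereditary. So is the subalgebra $\cB_0$ generated by $C_0(X)$ and the $fEf'$, where $f,f'\in C_0(X)$. The irreducible representations of a hereditary subalgebra correspond bijectively to those of $\cB$ which do not vanish on it, by restriction to the essential subspace.

The following lemma is an application of Effros's decomposition over the primitive ideal space \cite{eff}.

\begin{lemma}\label{lem:unique}
Let $\mathcal S$ be a set of irreducible representations of a separable $C^*$-algebra, with pairwise distinct kernels. Suppose that a direct integral of members of $\mathcal S$ and a direct integral of irreducible representations $\tau_y$ have a non-zero subrepresentation in common. Then some $\tau_y$ is equivalent to a member of $\mathcal S$.
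\end{lemma}

\begin{proof}
In a direct integral of irreducible representations, the essential subspace of an ideal is the integral of the fibres which do not vanish on it. Intertwiners respect these subspaces, and the corresponding open sets generate the standard Borel structure of the primitive ideal space. So if we disintegrate both representations over this space, then every intertwiner is decomposable. A non-zero fibre of an intertwiner embeds some $\sigma\in\mathcal S$ into a direct integral of the $\tau_y$. A pure state associated with $\sigma$ is then an integral of vector functionals of the $\tau_y$. Almost all of these are proportional to it, and any non-zero one gives $\tau_y\cong\sigma$.
\end{proof}

\subsection{The graph compactification}

In this subsection, $W$ is either $\R^{2n}$ with a symplectic form, or $\C^{n+1}$ with a Hermitian form of signature $(n,1)$. Let $U$ be its isometry group. Thus, either $G=U=\Sp(2n,\R)$, or $G=\SU(n,1)\subset U=\mathrm U(n,1)$.

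\paragraph{Faces}
For a subspace $V\subset W$, let $U_V$ be the pointwise stabiliser of $V^\perp$, and $G_V=G\cap U_V$. The Lie algebra of $U_V$ is the space of symmetric, respectively Hermitian, tensors over $V$. If $X_v$ is the square of $v\in W$, then $\cO$ consists of the $X_v$ with $v\ne0$ isotropic.

\begin{lemma}
The groups $G_F$ are exactly the $G_V$ where $V$ is spanned by isotropic vectors.
\end{lemma}

\begin{proof}
A positive semi-definite tensor over $V$ which lies in $\ger g$ is a sum of $X_v$ with $v\in V$ isotropic. In the unitary case, this is because a traceless Hermitian matrix is unitarily equivalent to one with zero diagonal. So $\Omega$ is the section by $\ger g$ of the positive semi-definite cone. The faces of that cone are indexed by the subspaces $V$, and the faces of a linear section are the sections of the faces. We may replace $V$ by the span of its isotropic vectors.

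In the symplectic case, $G_V$ is the semidirect product of $\Sp(V/(V\cap V^\perp))$ and a connected unipotent group. In the unitary case, $V$ is zero, an isotropic line, or of signature $(m,1)$ with $m\ge1$. Accordingly, $G_V$ is trivial, a one-parameter group, or $\SU(m,1)$. In all cases, $G_V$ is connected and the face spans its Lie algebra.
\end{proof}

We write $\cY_d$ for the set of boundary cosets $gG_V$ with $\dim V=d$.

\paragraph{Lagrangians}
Let $S$ be the manifold of Lagrangian subspaces of $W\oplus W^-$, where $W^-$ has the opposite form. It is the Shilov boundary of a bounded symmetric domain $\D$ of tube type, namely, the unit ball of complex symmetric $2n\times2n$ matrices, or of all $(n+1)\times(n+1)$ matrices. Taking graphs embeds $U$ into $S$ as an open set. We choose signs such that $y\exp tX\in\overline\D$ for $y\in U$, $X\in\cO$ and $\operatorname{Im}t\ge0$.

The faces $\D_I$ of $\D$, including $\D$ itself, are indexed by the isotropic subspaces $I\subset W\oplus W^-$. The face $\D_I$ is the domain attached to $I^\perp/I$, and its Shilov boundary is $S_I=\{\Lambda\in S\mid\Lambda\supset I\}$. This set meets $U$ if and only if $I$ is the graph of $g|_{V^\perp}$ for some $g\in U$ and some subspace $V$. Then $S_I\cap U=gU_V$, and this is an open subset of full measure in $S_I$.

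\paragraph{Upmeier's theorem}
Let $P$ and $P_I$ be the projections onto the classical Hardy spaces $H^2(S)$ and $H^2(S_I)$. We use the following result \cite{up,upbook}. \emph{The maps $PfP\mapsto P_I(f|_{S_I})P_I$, $f\in C(S)$, define pairwise inequivalent irreducible representations of the Toeplitz algebra of $S$, and these exhaust its spectrum. The filtration by $\dim I$ gives a composition series. Its top quotient is $C(S)$. The other subquotients are $C(\mathrm{Gr}_j)\otimes\K$, $0\le j<\dim W$, where $\mathrm{Gr}_j$ is the manifold of isotropic subspaces of dimension $j$.}

\begin{proposition}\label{prop:flat}
Let $\cC$ be the ideal generated by $C_0(U)$ in $C^*(C(S),P)$. Then $\cC$ is of type I, and $C_0(U)\cC$ is dense in $\cC$. Its irreducible representations are the following:
\begin{enumerate}
\item for each non-empty $Y=S_I\cap U$, the representation $\kappa_Y$ on $L^2(S_I)$ in which functions act by multiplication and $P$ acts by $P_I$;
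\item the evaluations at points of $U$, with $P\mapsto0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The corner of $C^*(C(S),P)$ defined by $P$ is the Toeplitz algebra, and the quotient by the ideal generated by $P$ is commutative. So the algebra is of type I. In an irreducible representation with $P\ne0$, the range of $P$ is cyclic for $C(S)$. Hence, $C(S)$ acts by the minimal Stinespring dilation of some $f\mapsto P_IfP_I$, which is multiplication on $L^2(S_I)$. The evaluations with $P\mapsto0$ occur because $\bar z$ times antiholomorphic peaking functions are orthogonal to $H^2(S)$, for any linear function $z$. Restricting to $\cC$ gives the list. In each member of it, $C_0(U)$ acts non-degenerately, which implies the density.
\end{proof}

\section{The symplectic groups}

In this section, $G=\Sp(2n,\R)$. We fix a boundary coset $Y=gG_V=S_I\cap G$, and put $d=\dim V$. We regard $\cY_d$ as an open subset of $\mathrm{Gr}_{2n-d}$.

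\subsection{Hardy spaces of Jacobi groups}

\paragraph{Determinants}
Let $W'$ be symplectic of dimension $2d$, and let $V'\subset W'$ have dimension $d$. The points of the closed Siegel disc of $W'$ are Lagrangians $\Lambda\subset W'_\C$. By a \emph{determinant of} $(W',V')$ we mean the function $\det(\Lambda\to W'_\C/V'_\C)$, computed in a frame of $\Lambda$ which is holomorphic near the closed disc. Any two differ by a factor $e^\phi$, with $\phi$ holomorphic near the closed disc. If $V'$ is non-degenerate, then in Harish-Chandra coordinates $z$ adapted to $V'\oplus V'^\perp$, one determinant is the off-diagonal minor $\det z_{21}$.

Let $h=\det z_{21}$ be this determinant for the pair $(W\oplus W^-,W\oplus0)$. Then $G=\{h\ne0\}\subset S$. On the maximal compact subgroup $\mathrm U(n)$, $h$ is a multiple of $\det^{\pm1}$, so $h^{1/2}$ is an odd function on the metaplectic group. We have $I^\perp\cap(W\oplus0)=V\oplus0$. Thus $V$ embeds into $I^\perp/I$, and the restriction of $h$ to $\overline{\D}_I$ is a determinant of $(I^\perp/I,V)$.

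\paragraph{The Smirnov class}
Let $\cN(Y)$ be the algebra of measurable functions whose restriction to almost every line in $Y$ belongs to the Smirnov class $N^+$ of the upper half plane. Recall that $N^+$ is conformally invariant and that $N^+\cap L^2=H^2$. On each line, $h$ is rational, without zeros or poles in the upper half plane, so all its real powers lie in $N^+$. Put
\[
\cH_s(Y)=L^2(Y)\cap|h|^s\cN(Y)\ ,\quad s\in\tfrac12\Z\ .
\]
Non-negativity of the spectrum for almost all $X_v$ implies it for all, by continuity. Hence,
\begin{equation}\label{eq:gauge}
(h/|h|)^s\,\cH_s(Y)=H^2_{2s}(Y)\ .
\end{equation}
For $Y=G$, the next statement is the theorem of Koufany and \O rsted \cite{ko2}.

\begin{proposition}\label{prop:classical}
There is a unitary multiplication operator $L^2(S_I)\to L^2(Y)$ which maps $H^2(S_I)$ onto $\cH_{(d+1)/2}(Y)$.
\end{proposition}

\begin{proof}
Use a tube chart $x\in\Sym(d,\R)$ of $S_I$. A function $F\in L^2(S_I)$ lies in $H^2(S_I)$ if and only if the Fourier transform of $F(x)\det(x+i)^{-(d+1)/2}$ is supported in the positive semi-definite cone \cite{fk}. This means that $F$ lies in $N^+$ on almost every straight line $x+\R aa^t$, $a\in\R^d$. Up to one point, these straight lines are circles $S_{I'}$, where $I'\supset I$ and $\dim I'=2n-1$. So are the lines in $Y$. In both cases, the pairs of a line and a point on it form an open conull subset of the manifold of flags $I\subset I'\subset\Lambda$. Therefore, $H^2(S_I)=L^2(S_I)\cap\cN(Y)$.

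Let $h_I=e^\phi h$ be the determinant of $(I^\perp/I,V)$ in the Harish-Chandra frame. Right translation by an element of $G_V$ is induced by a symplectic map $\gamma$ of $I^\perp/I$ which preserves $V$ and has determinant one on it. Let $j(\gamma,z)$ be the determinant of $\gamma:\Lambda_z\to\Lambda_{\gamma z}$. Then $h_I(\gamma z)=j(\gamma,z)^{-1}h_I(z)$, while the Jacobian of $\gamma$ for the standard measure $dz$ on $S_I$ is $|j(\gamma,z)|^{-(d+1)}$. So $|h_I|^{-(d+1)}dz$ is a Haar measure on $Y$. A constant multiple of $e^{(d+1)\phi/2}|h|^{(d+1)/2}$ has the required properties.
\end{proof}

\subsection{Change of parity}

For a closed subspace $M$ of an $L^2$ space and a bounded function $p$, non-zero almost everywhere, put
\[
M_p=\overline{|p|^{1/2}M}\quad\text{and}\quad M^p=\bigl\{u\in L^2\bigm|p|p|^{-1/2}u\in M\bigr\}\ .
\]
If $pM\subset M$, then $M_p\subset M^p$. Both constructions commute with unitary multiplication operators.

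\begin{proposition}\label{prop:parity}
For $M=\cH_{(d+1)/2}(Y)$, we have $M_h=M^h=\cH_{(d+2)/2}(Y)$.
\end{proposition}

We need two lemmata for the \emph{proof}. In both, $M$ is the Hardy space of the Siegel disc of $W'$, and $S'$ is its Shilov boundary.

\begin{lemma}\label{lem:outer}
Let $k$ be a bounded, zero-free holomorphic function on the disc, with bounded argument. If $M_p=M^p$, then $M_{kp}=M^{kp}$.
\end{lemma}

\begin{proof}
For a large integer $q$, $k^{1/q}$ has positive real part. The functions $\phi_j=k\,(k^{1/q}+1/j)^{-q}$ are bounded by $1$ and tend to $1$ almost everywhere on $S'$. Each $\phi_jk^{-1/2}$ is bounded and holomorphic. It follows that $k^{1/2}M$ is dense in $M$, and that $u\in L^2$, $k^{1/2}u\in M$ imply $u\in M$. With $\theta=(|k|/k)^{1/2}$, we obtain $M_{kp}=\theta M_p$ and $M^{kp}=\theta M^p$.
\end{proof}

\begin{lemma}\label{lem:division}
If $V'$ is non-degenerate and $p$ is a determinant of $(W',V')$, then $M_p=M^p$.
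\end{lemma}

\begin{proof}
By Lemma~\ref{lem:outer}, we may assume that $d>0$ and $p=\det z_{21}$. This is an irreducible homogeneous polynomial. So $M^p$ is invariant under the circle action, and is spanned by homogeneous elements $u$. For such $u$, the function $\Phi=p|p|^{-1/2}u$ is a polynomial, and $\int_{S'}|\Phi|^2/|p|<\infty$.

The zero set of $p$ in $S'$ consists of the Lagrangians which meet $V'$ non-trivially. Those which meet it in exactly a line form a non-empty semi-algebraic set of dimension
\[
(d-1)+\tfrac12d(d-1)=\dim S'-1\ .
\]
So the zero set contains a smooth hypersurface of $S'$. The function $1/|p|$ is not integrable near any point of it, so $\Phi$ vanishes there. Since $S'$ is totally real of maximal dimension, the hypersurface is Zariski dense in $\{p=0\}$. Hence, $p$ divides $\Phi$, and $u=|p|^{1/2}\Phi/p\in M_p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parity}]
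The second equality holds because $h^{\pm1}\in\cN(Y)$. For the first, Proposition~\ref{prop:classical} allows us to replace $M$ by $H^2(S_I)$, and Lemma~\ref{lem:outer} allows us to use any determinant of $(W',V)$, where $W'=I^\perp/I$.

Let $V_0$ be the radical of $V$, and $d'=\dim V/V_0$. Choose symplectic coordinates $(q,r)\in\R^d\times\R^d$ on $W'$, split as $q=(q_1,q_2)$ and $r=(r_1,r_2)$ with $q_1,r_1\in\R^{d'}$, such that $V_0=\{q=0,\ r_1=0\}$. Then $V\subset V_0^\perp=\{q_2=0\}$. Use the tube chart $\Lambda_x=\{(q,xq)\}$. The reduction of $\Lambda_x$ to $V_0^\perp/V_0$ has the coordinate $x_{11}$, and $V/V_0$ is a non-degenerate subspace of half the dimension there.

The map $\Lambda_x\to W'/V$ is block triangular. Up to a constant, its determinant in the coordinates $q$ is the corresponding determinant $D(x_{11})$ of the reduced pair. Passing to frames which extend across the closed discs, we obtain the determinants
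\[
p=\frac{D(x_{11})}{\det(x_{11}+i)}\quad\text{and}\quad kp=\frac{D(x_{11})}{\det(x+i)}
\]
of $(V_0^\perp/V_0,V/V_0)$ and $(W',V)$, respectively. Here, $k$ is a principal minor of $(x+i)^{-1}$. On the tube, this matrix is a contraction with negative definite imaginary part. So Lemma~\ref{lem:outer} applies, and it remains to prove $M_p=M^p$.

Realise $M$ in $L^2(\Sym(d,\R))$, and take Fourier transforms in $x_{12}$ and $x_{22}$. For $\xi_{22}>0$, the condition $\xi\ge0$ reads $\xi_{11}\ge\zeta=\xi_{12}\xi_{22}^{-1}\xi_{21}$. Thus, $M$ becomes a direct integral whose fibres are almost all either $0$, or $e^{i\tr(\zeta x_{11})}$ times the Hardy space in the variable $x_{11}$. As $p$ depends only on $x_{11}$, the spaces $M_p$ and $M^p$ are formed fibrewise. They coincide by Lemma~\ref{lem:division}.
\end{proof}

\subsection{Determination of the spectrum}

Given representations $\sigma_Y$ of $\cT$ for all boundary cosets, we let $\cI_d$ be the intersection of the kernels of the $\sigma_Y$ with $Y\in\cY_j$, $j<d$. In particular, $\cI_0=\cT$.

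\begin{theorem}\label{th:sp}
Let $G=\Sp(2n,\R)$. For $Y\in\cY_d$, the map $T_f\mapsto T_f^Y$ defines an irreducible representation $\sigma_Y$ of $\cT$ on $H^2_d(Y)$. These representations are pairwise inequivalent and exhaust the spectrum. Moreover, $\cI_{2n}$ is the algebra of compact operators on $H^2(G)$, and
\[
\cI_0/\cI_1\cong C_0(G)\ ,\quad\cI_d/\cI_{d+1}\cong C_0(\cY_d)\otimes\K\quad\text{for }1\le d\le2n\ .
\]
\end{theorem}

\begin{proof}
Identify $L^2(S_I)$ with $L^2(Y)$ by Proposition~\ref{prop:classical}. Then $P$ is the projection onto $\cH_{n+1/2}(G)$. By \eqref{eq:gauge}, we may take $E$ to be the projection onto $\cH_{n+1}(G)$. Let $p=h|h|^{-1/2}\in C_0(G)$, and consider the positive elements
\[
a=|h|^{1/2}P|h|^{1/2}\quad\text{and}\quad b=\bar p\,(1-P)\,p
\]
of $\cC$. In $\kappa_Y$, the closure of the range of $a$ is $M_h$, and the kernel of $b$ is $M^h$. By Proposition~\ref{prop:parity}, $\kappa_Y(a+b)$ is injective. In the evaluations with $P\mapsto0$, we have $b=|h|>0$. Hence, $a+b$ is strictly positive, and $(a+b)\cC$ is dense in $\cC$.

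Proposition~\ref{prop:parity} for $Y=G$ gives $E(a+b)=a$. It follows that $E$ is a multiplier of $\cC$, and that in every irreducible representation it acts by the support projection of $a$. Thus, $\kappa_Y(E)$ is the projection onto $\cH_{(d+2)/2}(Y)\ne0$, and $E$ vanishes in the evaluations with $P\mapsto0$.

The irreducible representations of $E\cC E$ are therefore the compressions of the $\kappa_Y$. By \eqref{eq:gauge}, they restrict to the $\sigma_Y$ on $\cT\subset E\cC E$. These restrictions are irreducible and have distinct supports. The Stone--Weierstra\ss{} theorem for algebras of type I \cite[11.1.6]{dix} gives $\cT=E\cC E$.

The corners $E\cC E$ and $P\cC P$ generate the same ideal of $\cC$, so they are Morita equivalent. The second is an ideal of Upmeier's algebra. Consequently, $\cI_d/\cI_{d+1}$ is Morita equivalent to $C_0(\cY_d)$. For $d=0$, its irreducible representations have dimension one. For $d\ge1$, they have infinite dimension, and the Dixmier--Douady theorem \cite[10.9]{dix} applies because $\cY_d$ is finite-dimensional. Finally, $\cY_{2n}=\{G\}$, and $\sigma_G$ is the identity representation.
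\end{proof}

\begin{remark}
The metaplectic twist cannot be omitted. Let $d$ be odd and $V$ not isotropic, so that the double cover of $Y$ is connected. The space $H^2(Y)$ is non-zero by Proposition~\ref{prop:classical}. If $T_f\mapsto T_f^Y$ defined a representation on it, then this would be equivalent to $\sigma_Y$. The equivalence would extend to the minimal dilations, so it would be multiplication by an odd unimodular function $\theta$. Both $\theta$ and $\bar\theta$ would carry Hardy functions to Hardy functions of the other parity, so $\theta^2$ would be a quotient of such functions along lines; and by irreducibility, $\theta$ is unique up to a scalar. As both Hardy spaces are translation invariant, $\theta$ would be a multiple of an odd character of the double cover of $G_V$. No such character exists, since the cover contains a metaplectic group.
\end{remark}

\section{Semi-simple subgroups and their limits}

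In this section, $G$ is arbitrary.

\subsection{Representations attached to Levi subgroups}

\paragraph{The holomorphic discrete series}
Let $T\subset K$ be a compact Cartan subgroup, and let $\Delta^+=\Delta_c^+\cup\Delta_n^+$ be an adapted positive system, with half sums $\rho=\rho_c+\rho_n$. There is exactly one non-compact simple root $\beta$, and it is long. For a suitable choice of $\Delta_n^+$, the representations in $H^2(G)$ are indexed by the integral weights $\mu$ for which $\lambda=\mu+\rho_c-\rho_n$ is strictly dominant. Each has a unit vector of weight $\mu$ annihilated by the root spaces of $\Psi=\Delta_c^+\cup-\Delta_n^+$.

Let $\varphi_\mu$ be the diagonal matrix coefficient of this vector. It is the highest weight coefficient of $K_\C$, evaluated on the middle component of $g\in P^+K_\C P^-$. This description defines $\varphi_\mu$ for all $\Delta_c^+$-dominant $\mu$, and $\varphi_{\mu+\mu'}=\varphi_\mu\varphi_{\mu'}$. We normalise all measures and inner products by the Killing form of $\ger g$. Harish-Chandra's formula for the formal degree \cite{hc} then reads
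\begin{equation}\label{eq:degree}
\|\varphi_\mu\|^2=\operatorname{vol}(T)\prod_{\alpha\in\Delta^+}\frac{2\pi}{\langle\lambda,\alpha\rangle}\ .
\end{equation}
(The constant is obtained by applying Laplace's method to $\int|\varphi_\mu|^{2m}$, for regular $\mu$ and $m\to\infty$.)

\begin{theorem}\label{th:levi}
Let $\Sigma$ be a connected set of simple roots containing $\beta$, and let $H\subset G$ be the simple Hermitian subgroup with these simple roots. For every two-sided translate $Y$ of $H$, the map $T_f\mapsto T_f^Y$ defines an irreducible representation $\sigma_Y$ of $\cT$ on $H^2(Y)$.
\end{theorem}

The \emph{proof} adapts the method of peaking functions \cite{up,au}. The directions normal to the subgroup contribute an oscillator representation, which has to be split off. We do this first, and then prove two lemmata.

\paragraph{The oscillator representation}
Let $L=TH$, $\ger m=\ger l^\perp$ and $2s=\dim\ger m$. Objects attached to $L$ carry a superscript $L$. In particular, $E^L$ is the projection onto the holomorphic discrete series in $L^2(L)$. Choose a dominant integral weight $\varpi$ which is orthogonal to exactly those simple roots which lie in $\Sigma$. Extend it by zero on the root spaces. Then $e^\varpi$ is a unitary character of $L$.

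Let $\omega$ be the irreducible representation of the relations
\[
\omega(Z)\omega(Z')=e^{\varpi([Z,Z'])/2}\omega(Z+Z')\ ,\quad Z,Z'\in\ger m\ ,
\]
on the Fock space $\cF$. Write $Z=Z_++Z_-$ according to the root spaces of $\pm\Psi$. As $\varpi$ is dominant, the form $\varpi([Z_+,Z_-])$ is negative definite. So there is a unit vacuum vector $v_0$ annihilated by all $Z_+$, and
\[
\langle\omega(Z)v_0,v_0\rangle=e^{\varpi([Z_+,Z_-])/2}\ ,\quad
c:=\int_{\ger m}|\langle\omega(Z)v_0,v_0\rangle|^2\,dZ=\prod_{\alpha\in\Delta^+\setminus\Delta^L}\frac{2\pi}{\langle\varpi,\alpha\rangle}\ .
\]

A cover of $L$ acts on $\cF$ by the metaplectic representation, and $v_0$ has the weight $(\rho_n-\rho_n^L)-(\rho_c-\rho_c^L)$. Twisting by the character with differential $\rho^L-\rho$ changes this to the integral weight $\nu=-2(\rho_c-\rho_c^L)$. We obtain a representation of $L$ itself, again denoted by $\omega$. The span of the $Z_+$ is preserved by $K\cap L$, and the root spaces of $-\Delta_n^+$ in $\ger l_\C$ act nilpotently on it. Hence, $v_0$ is an eigenvector of $K\cap L$ which is annihilated by these root spaces, and $\langle\omega(l)v_0,v_0\rangle=\varphi^L_\nu(l)$.

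\paragraph{The limit of the Szeg\H o projection}
For $w\in C_c(L\times\ger m)$ and large $m$, define $J_mw\in L^2(G)$, supported near $L$, by
\[
(J_mw)(l\exp Z)=m^{s/2}e^{m\varpi}(l)\,w(l,\sqrt m\,Z)\ .
\]
Then $\|J_mw\|\to\|w\|$. Pass to a subsequence along which all $\langle EJ_mw,J_mw'\rangle$ converge, and form an ultrapower of $L^2(G)$ along it. The $J_m$ define an isometry $J$ of $L^2(L\times\ger m)$ into the ultrapower, and $fJ=Jf|_L$ for $f\in C_0(G)$.

Up to the scalar $e^{m\varpi}(l_0)$, $J$ intertwines right translation by $l_0\in L$ with the map $w\mapsto w(ll_0,\Ad(l_0)^{-1}Z)$. By the Campbell--Hausdorff formula, it intertwines right translation by $\exp(Z_0/\sqrt m)$, $Z_0\in\ger m$, with $w\mapsto e^{\varpi([Z,Z_0])/2}w(l,Z+Z_0)$. These are the right translations of the semidirect product of $L$ with the Heisenberg group of $\ger m$. The same holds on the left. So $J^*EJ$ commutes with both actions.

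Identify $L^2(L)\otimes\cF\otimes\overline\cF$ with $L^2(L\times\ger m)$ by the unitary map
\[
u\otimes v\otimes\bar v'\mapsto c^{-1/2}u(l)\,\langle\omega(l)\omega(Z)v,v'\rangle\ .
\]
The two Heisenberg actions together are irreducible on $\cF\otimes\overline\cF$, and right translation by $l_0$ becomes $\mathsf R_{l_0}\otimes\omega(l_0)\otimes1$. Therefore, $J^*EJ=e\otimes1\otimes1$, where $0\le e\le1$ commutes with the left and right translations of $L$.

\begin{lemma}\label{lem:upper}
On the range of $e$, the group $\mathsf R_{\exp tX}$ has non-negative spectrum for every $X\in\cO\cap\ger h$. In particular, $e\le E^L$.
\end{lemma}

\begin{proof}
The functions $t\mapsto\langle\mathsf R_{\exp tX}EJ_mw,J_mw\rangle$ are uniformly bounded and have non-negative spectrum. So does their pointwise limit. Hence, $\mathsf R_{\exp tX}\otimes\omega(\exp tX)$ has non-negative spectrum on $\overline{\ran e}\otimes\cF$. The nilpotent element $X$ is $H$-conjugate to its positive multiples, so the spectrum of $\omega(\exp tX)$ contains $0$. This proves the first assertion. The second follows from \Ol's theorem for $H$.
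\end{proof}

\begin{lemma}\label{lem:lower}
We have $e\varphi^L_\mu=\varphi^L_\mu$ for every parameter $\mu$ of the holomorphic discrete series of $L$.
\end{lemma}

\begin{proof}
Put $\mu_m=\mu+\nu+m\varpi$. Then
\[
\mu_m+\rho_c-\rho_n=(\mu+\rho^L_c-\rho^L_n)+(\rho^L-\rho+m\varpi)\ .
\]
The second summand is orthogonal to $\Sigma$. So $\varphi_{\mu_m}\in H^2(G)$ for large $m$, and \eqref{eq:degree} for $G$ and $L$ gives
\begin{equation}\label{eq:norms}
m^s\|\varphi_{\mu_m}\|^2\to c\,\|\varphi^L_\mu\|^2\ .
\end{equation}

For a fixed large $m_0$, we have $\varphi_{\mu_m}=\varphi_{\mu_{m_0}}\varphi_\varpi^{m-m_0}$. The function $\varphi_\varpi$ is invariant under conjugation by the centre of $L$, which has no non-zero fixed vector in $\ger m$. Hence,
\[
\varphi_\varpi(l\exp Z)=e^\varpi(l)\bigl(1+q_l(Z)+O(|Z|^3)\bigr)
\]
with $q_l$ quadratic, and $q_1(Z)=\frac12\varpi([Z_+,Z_-])$. Thus, locally uniformly,
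\[
e^{-m\varpi}(l)\,\varphi_{\mu_m}\bigl(l\exp(Z/\sqrt m)\bigr)\to w(l,Z):=\varphi^L_{\mu+\nu}(l)\,e^{q_l(Z)}\ .
\]
The limit is positive definite on the semidirect product, and its restriction to the Heisenberg group is the pure state of $v_0$. By the Stone--von Neumann theorem, its cyclic representation is the tensor product of a representation of $L$ with $\omega$, and by purity, the cyclic vector has the form $v\otimes v_0$. So $w(l,Z)=u(l)\langle\omega(l)\omega(Z)v_0,v_0\rangle$ for some function $u$. Setting $Z=0$ gives $u=\varphi^L_\mu$.

Let $\Phi$ be the class of $(m^{s/2}\varphi_{\mu_m})$ in the ultrapower. We have shown $J^*\Phi=w$, and $\|\Phi\|=\|w\|$ by \eqref{eq:norms}. Hence, $Jw=\Phi$ is fixed by $E$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:levi}]
By translation, we may assume $Y=H$. The two-sided translates of the $\varphi_\mu^L$ span the range of $E^L$, so the lemmata give $e=E^L$. Since $J^*EJ$ is a projection, the range of $J$ is invariant under $E$. It is also invariant under $C_0(G)$. Therefore, $T_f\mapsto E^L(f|_L)E^L$ defines a representation of $\cT$.

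Write $T=T'\times(T\cap H)$ with a torus $T'$. As a manifold, $L=T'\times H$, and the range of $E^L$ is $L^2(T')\otimes H^2(H)$. The image of $\cT$ consists of norm continuous functions on $T'$ with values in the operators on $H^2(H)$. Evaluation at $1$ gives $\sigma_H$, which is irreducible by Lemma~\ref{lem:irr}.
\end{proof}

\subsection{Representations which belong to no face}

\begin{theorem}\label{th:extra}
Suppose that $\ger g$ is not isomorphic to any $\ger{sp}(2n,\R)$ or $\ger{su}(n,1)$. Then $G$ has a closed subgroup $A\cong\R^3$ which is not a boundary coset, but is the support of an irreducible representation of $\cT$. The image of this representation is the Wiener--Hopf algebra of the three-dimensional light cone.
\end{theorem}

\begin{proof}
By the classification, $G/K$ has rank at least two, and the off-diagonal Peirce spaces of its Jordan triple have dimension at least two. So the Euclidean Jordan algebra $X_1(c)$ attached to a tripotent $c$ of rank two is a spin factor of dimension at least four. It embeds into $\ger g$ as an Abelian subalgebra, in such a way that its Lorentz cone $\Omega_1(c)$ lies in $\Omega$ and its primitive idempotents lie in $\cO$ \cite[\S\,2.3]{al}. Choose a unital Jordan subalgebra $\ger a\cong\Sym(2,\R)$ of $X_1(c)$, and let $A=\exp\ger a$.

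If $A$ were a boundary coset, then $\ger a$ would be the span of a face $F=\Omega\cap\ger a$. This face contains the unit, which is a relative interior point of $\Omega_1(c)$. So $F\supset\Omega_1(c)$, which contradicts $\dim\ger a=3$.

The subtriple $\ger a_\C$ generates a subalgebra $\ger{sp}(4,\R)\subset\ger g$. We obtain a proper homomorphism $\iota:G'=\Sp(4,\R)\to G$ with kernel contained in $\{\pm1\}$. It is injective on $G'_V$ for every plane $V$, and $A=\iota(G'_{V_0})$ for a Lagrangian plane $V_0$. For symplectic planes $V$, the groups $\iota(G'_V)$ are conjugate to the $\mathrm{SL}(2,\R)$ of a primitive tripotent, that is, of a long non-compact root. So they are conjugate to the group $H$ of Theorem~\ref{th:levi} for $\Sigma=\{\beta\}$.

Let $x$ be a non-commutative polynomial without constant term in operators $T_f$. Let $x'$ be the same polynomial in the operators $T_{f\circ\iota}$ on $H^2(G')$. Denote by $\sigma'_V$ the representation attached to $G'_V$ by Theorem~\ref{th:sp}. As $\dim V=2$, it acts on the untwisted Hardy space. So Theorem~\ref{th:levi} gives $\|\sigma'_V(x')\|\le\|x\|$ for all symplectic planes $V$. These are dense in the Grassmannian. By Theorem~\ref{th:sp}, $\sigma'_{V_0}$ lies in the closure of the corresponding $\sigma'_V$, whence $\|\sigma'_{V_0}(x')\|\le\|x\|$.

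Thus, $x\mapsto\sigma'_{V_0}(x')$ defines a representation of $\cT$. It maps $T_f$ to the Toeplitz operator with symbol $f|_A$ on the Hardy space of the tube over the light cone in $\ger a$. By Lemma~\ref{lem:irr}, it is irreducible with support $A$.
\end{proof}

\section{The groups of rank one}

In this section, $G=\SU(n,1)$. It is convenient to work on $U=\mathrm U(n,1)$. We let $E$ denote the projection onto those functions in $L^2(U)$ which lie in the Hardy space of almost every coset of $G$. Its range is the sum of the holomorphic discrete series of $U$. The operators $EfE$, $f\in C_0(U)$, generate $\cT_U\cong C(U/G)\otimes\cT$.

Define $\cB$ and $\cB_0$ from $C_0(U)$ and $E$ as in \S\,\ref{sec:cstar}. We call an irreducible representation of $\cB_0$ \emph{standard} if it is equivalent to one of the following:
\begin{itemize}
\item a representation on $L^2(Y)$, where $Y=gG_F$ and $g\in U$, in which functions act by multiplication and $E$ by the projection onto $H^2(Y)$;
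\item a point evaluation with $E\mapsto0$.
\end{itemize}
Inequivalent standard representations have distinct kernels, as one sees from their supports. Translates of standard representations are standard.

\begin{proposition}\label{prop:standard}
Every irreducible representation of $\cB_0$ is standard.
\end{proposition}

The \emph{proof} rests on four lemmata, and occupies most of this section.

\subsection{Decomposition of the Szeg\H o projection}

Write $g\in U$ in blocks of sizes $n$ and $1$. The embedding of $U$ into $S=\mathrm U(n+1)$ is
\[
z(g)=\begin{pmatrix}g_{11}-g_{12}g_{22}^{-1}g_{21}&g_{12}g_{22}^{-1}\\-g_{22}^{-1}g_{21}&g_{22}^{-1}\end{pmatrix}\ .
\]
Let $h=g_{22}^{-1}\in C_0(U)$, and let $\Delta_j$ be the leading principal minors of $z$. Then $\delta=\det g=\Delta_n/h$. The Haar measure of $U$ is $|h|^{-2(n+1)}dz$. We identify $L^2(S)$ with $L^2(U)$ through multiplication by $h^{n+1}$; compare \cite{ko1,bo}. Put $E_k=\delta^kP\delta^{-k}$ for $k\in\Z$.

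\begin{lemma}\label{lem:intervals}
The projections $E_k$ commute with left and right translations. We have $E=\bigvee_kE_k$, and $E_jE_l\le E_k$ for $j\le k\le l$. Moreover, $E_k\to0$ strongly as $|k|\to\infty$.
\end{lemma}

\begin{proof}
The range of $E_k$ is spanned by the functions $\delta^kh^{n+1}F(z)$ with $F$ holomorphic near $\overline\D$. A translation acts on $\overline\D$ by a M\"obius map. It multiplies $h$ by an invertible holomorphic function, and $\delta$ by a constant. This proves the invariance. The spanning functions extend to bounded holomorphic functions along the lines, so $E_k\le E$. Hence, $\ran E_k$ is a sum of isotypic components of the holomorphic discrete series.

These components are generated by the coefficients
\[
\varphi=\Delta_1^{m_1}\dotsm\Delta_n^{m_n}h^r\ ,\quad m_1,\dotsc,m_{n-1}\ge0\ ,\quad m_n+r\ge n+1\ ,
\]
where the last inequality is Harish-Chandra's condition. The homogeneous rational function $\varphi\delta^{-k}h^{-n-1}$ lies in $H^2(S)$ if and only if it is a polynomial. This means $n+1-r\le k\le m_n$, which defines a non-empty finite interval of integers $k$. All assertions follow.
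\end{proof}

\subsection{Representations supported on a parabolic subgroup}

Let $Q\subset U$ be the stabiliser of the isotropic line through $v=e_n+e_{n+1}$.

\begin{lemma}\label{lem:parabolic}
An irreducible representation of $\cB_0$ is standard if its restriction to $C_0(U)$ is supported on a two-sided translate of $Q$.
\end{lemma}

\begin{proof}
Extend it to an irreducible representation $\tau$ of $\cB$. After a translation, the spectral measure of $\C+C_0(U)$ is carried by $Q\cup\{\infty\}$. Let $\mathcal A$ be the algebra of bounded Borel functions on this set which preserve $\ran\tau(E)$. It is closed under bounded pointwise limits. It contains all two-sided translates of the functions $h\delta^kp(z)\in C_0(U)$, for polynomials $p$. If $F,\bar F\in\mathcal A$, then $F$ is constant almost everywhere, by irreducibility.

Let $N$ be the unipotent radical of $Q$, with graded Lie algebra $\ger n_1\oplus\R X_v$. The Levi factor of $Q$ consists of the matrices
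\[
l=\diag\Bigl(m,\ e^{i\theta}\Bigl(\begin{smallmatrix}\cosh s&\sinh s\\\sinh s&\cosh s\end{smallmatrix}\Bigr)\Bigr)\ ,\quad m\in\mathrm U(n-1)\ ,
\]
and for these,
\[
z(l)=\diag\Bigl(m,\ \frac1{\cosh s}\Bigl(\begin{smallmatrix}e^{i\theta}&\sinh s\\-\sinh s&e^{-i\theta}\end{smallmatrix}\Bigr)\Bigr)\ .
\]
Let $l(x)$ be the Levi component of $x\in Q$. Choose $a_j$ in the centre of the Levi factor such that $\Ad(a_j)$ is $1/j$ on $\ger n_1$ and $1/j^2$ on $\R X_v$. Then $a_jxa_j^{-1}\to l(x)$. So $\mathcal A$ contains the functions $(h\delta^kp)(l(x))$, extended by zero at $\infty$.

One of them is $hz_{nn}=(\cosh s)^{-2}$, which is real and hence constant. It is positive on $Q$, so $\infty$ has no mass. Dividing by it, we see that $\mathcal A$ contains all $(\delta^kp)(l(x))$. The entries $h$ and $z_{nn}$ of $z(l)$ are complex conjugates, so $e^{i\theta}$ is constant. Then $\det z(l)^{-1}=e^{2i\theta}\delta^{-1}$ lies in $\mathcal A$. Since $z(l)$ is unitary, Cramer's rule shows that the conjugates of its entries lie in $\mathcal A$. Thus, $l(x)$ is constant. After another translation, the measure is carried by $N$.

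Write $x=\exp(Z+tX_v)$ with $Z\in\ger n_1$. For $g\in U$ and $r>0$,
\[
h(ga_jxa_j^{-1}g^{-1})^{\lfloor rj\rfloor}\to\exp\bigl(r\,dh(\Ad(g)Z)\bigr)
\]
boundedly, where the differential $dh$ at $1$ takes imaginary values. The element $\diag(-1,\dotsc,-1,1,1)$ acts by $-1$ on $\ger n_1$. So the conjugates of these limits lie in $\mathcal A$ as well, and the limits are constant. The forms $dh\circ\Ad(g)$ separate the points of $\ger g$, so $Z$ is constant. After a last translation, the measure is carried by the line $\exp\R X_v$.

On this line, suitably parametrised, $h=(1-it)^{-1}$. So $\tau(\cB)$ is generated by $\tau(E)$ and the unitary operator $\tau(2h-1)$, which leaves $\ran\tau(E)$ invariant. By the Wold decomposition and irreducibility, either $\tau$ has dimension one, or the unitary is the simple bilateral shift and $\ran\tau(E)$ is its Hardy subspace. Both cases are standard.
\end{proof}

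\subsection{Joint representations of the two Szeg\H o projections}

Let $P(x,y)$ be the Schwartz kernel of $P$ on $U$. For $\phi\in C_c^\infty(U)$, let $P_\phi$ and $P'_\phi$ be the operators with kernels $\phi(xy^{-1})P(x,y)$ and $\phi(y^{-1}x)P(x,y)$. The left and right group von Neumann algebras are modules over the Fourier algebra \cite{eymard}, so they contain $P_\phi$ and $P_\phi'$, respectively. In particular, both operators commute with $E$.

For $f\in C_c^\infty(U)$, the function $\phi(xy^{-1})f(y)$ is a rapidly convergent sum of products $f_j(x)f'_j(y)$ of test functions. So $P_\phi f=\sum_jf_jPf_j'\in\cC$. Similarly for $fP_\phi$ and for $P'_\phi$. Hence, $P_\phi$ and $P'_\phi$ are multipliers of $\cC$, and their images under $\kappa_Y$ are obtained from $P_I$ by the same rule.

Let $\cD$ be the separable $C^*$-algebra generated by $C(S)$, $\delta$, $P$, $E$ and all $P_\phi$, $P'_\phi$. Let $\pi$ be a unital representation of $\cD$ on a separable Hilbert space. The essential subspace $\cH_0$ of $C_0(U)$ is that of $\cC$. On it, $\cC$ acts by a direct integral of multiples of the representations in Proposition~\ref{prop:flat}. Let $\cH_1\subset\cH_0$ be the part where the $\kappa_Y$ occur.

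\begin{lemma}\label{lem:joint}
The space $\cH_1$ is invariant under $\cB_0$, which acts on it by a direct integral of standard representations.
\end{lemma}

\begin{proof}
Write $Y=U_Vg=gU_{V'}$, so that $yV'=V$ for all $y\in Y$. We split $\cH_1$ into three parts, according to the type of $V$. Translations fix the $E_k$ and permute the $\kappa_Y$. To compute $\kappa_Y(E_k)$ for non-degenerate $V$, we may therefore assume that $g=1$ and that $V$ is a coordinate subspace.

\emph{The definite part.} Let $V$ be zero or definite. Then $Y=S_I$ is a compact unitary group, and the functions $\delta^kp(z)$ span a dense subspace of $L^2(Y)$. So $\bigvee_k\kappa_Y(E_k)=1$. As $E\ge E_k$, we have $\pi(E)=1$ on this part. It is an integral of point evaluations.

\emph{The indefinite part.} Let $V$ have signature $(m,1)$, $m\ge1$. The restrictions of $z$ and $\delta$ to $Y=\mathrm U(m,1)$ are the corresponding objects for that group. By Lemma~\ref{lem:intervals}, $\kappa_Y(E_k)\to0$ strongly as $|k|\to\infty$, and $\bigvee_k\kappa_Y(E_k)$ is the Hardy projection of $\mathrm U(m,1)$. The latter decomposes over the cosets of $\SU(m,1)$. So it suffices to prove that $\pi(E)=\bigvee_k\pi(E_k)$ on this part.

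Put $R_j=E-\bigvee_{|k|\le j}E_k\in\cD$. Multiplication by a polynomial $p(z)$ preserves each $\ran E_k$, so the range of $pR_j$ lies in that of $\bigvee_{|k|>j}E_k$. By Lemma~\ref{lem:intervals}, $PE_k\le E_j\vee E_{-j}$ for $|k|>j$. Hence, $PpR_j=(E_j\vee E_{-j})PpR_j$. Taking adjoints, we obtain the identity
\[
R_j\,\bar p\,P=R_j\,\bar p\,P\,(E_j\vee E_{-j})
\]
in $\cD$. Let $\xi$ lie in the indefinite part and in $\ran\pi(P)$. Then $\pi(E_{\pm j})\xi\to0$, so $\pi(R_j)\pi(\bar p)\xi\to0$. The vectors $\pi(\bar p)\xi$ are total in this part, and the claim follows.

\emph{The degenerate part.} Let $e$ be the compression of $\pi(E)$ to $\cH_0$. We claim that on $\cH_1$, it commutes with all bounded Borel functions of $V$ and $V'$.

Let $O\subset U\setminus\{1\}$ be open, and let $\cH_O\subset\cH_0$ be the joint kernel of the $\pi(P_\phi)$, $\phi\in C_c^\infty(O)$. These operators commute with $\pi(E)$ and with the projection onto $\cH_0$, so $\cH_O$ reduces $e$. It contains $\cH_0\ominus\cH_1$. If $O\cap U_V=\varnothing$, then $\phi(xy^{-1})$ vanishes on $Y\times Y$, so all $\kappa_Y(P_\phi)$ are zero.

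Suppose that $O\cap U_V\ne\varnothing$, and that $u\ne0$ is annihilated by all $\kappa_Y(P_\phi)$. Choose $y\in Y\cap\supp u$ and $x\in Y$ with $xy^{-1}\in O$. Let $f$ and $f'$ be test functions supported near $x$ and $y$. Then $fPf'$ is a convergent sum of operators $f_jP_{\phi_j}$ with $\phi_j\in C_c^\infty(O)$, so $fP_I(f'u)=0$. The Hardy function $P_I(f'u)$ thus vanishes near $x$, and hence everywhere. Pairing with the constant function gives $\int f'u=0$ for all such $f'$, contrary to $y\in\supp u$.

Therefore, $\cH_O\cap\cH_1$ is exactly the part where $O\cap U_V=\varnothing$. Countably many of these conditions separate the subspaces $V$, so they generate the Borel sets of the Grassmannians. Together with the definite case, which accounts for $V=0$, this proves the claim for $V$. For $V'$, use the $P'_\phi$.

On $\cH_0$, the algebra $\cB_0$ acts through $C_0(U)$ and $e$. By the claim, it preserves the degenerate part and decomposes over the pairs $(V,V')$. In each fibre, $C_0(U)$ is supported on $\{y\mid yV'=V\}$. The radicals of $V$ and $V'$ are isotropic lines, so this set lies in a translate of $Q$. Decompose further into irreducible representations, and apply Lemma~\ref{lem:parabolic}.
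\end{proof}

\subsection{Exhaustion of the spectrum}

An irreducible representation of $\cB$ extends to $\cD$ on a larger space, but $P$ might vanish in the extension. The next lemma avoids this, at the cost of an average over the automorphisms $\alpha_y(b)=\mathsf R_y^*b\,\mathsf R_y$.

\begin{lemma}\label{lem:average}
Let $\tau$ be an irreducible representation of $\cB$ with $\tau(\cT_U)\ne0$, and let $\eta=h^{n+1}$. There are a vector state $\psi$ of $\tau$ and a positive functional $\chi$ on $\cD$ such that $\chi(1-P)=0$, $\chi$ does not vanish on $C_0(U)$, and
\begin{equation}\label{eq:dominated}
\chi(b)\le\int_U|\eta(y)|^2\,\psi(\alpha_y(b))\,dy\quad\text{for all positive }b\in\cB\ .
\end{equation}
\end{lemma}

\begin{proof}
The function $\eta$ lies in $L^2(U)\cap C_0(U)$, has no zeros, and preserves each $\ran E_k$. By Lemma~\ref{lem:intervals}, the projections $D_k=E_k(1-E_{k-1})$ are mutually orthogonal with sum $E$. Define bounded operators $\Xi,\Theta:L^2(U)\to L^2(U\times U)$ by
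\[
(\Xi u)(x,y)=u(xy)\,\overline{\eta(y)}\quad\text{and}\quad\Theta=\sum\nolimits_k(\delta^{-k}\otimes D_k)\,\Xi\ .
\]
Pairing $\Xi u$ in the second variable with $w\in\ran D_k$ gives the function $x\mapsto\langle\mathsf L_x^{-1}u,\eta w\rangle$. As an operator on $u$, this commutes with left translations, and hence with $E_k$. It vanishes on $\ker E_k$, because $\eta w\in\ran E_k$. So its range lies in $\ran E_k$, and consequently,
\begin{equation}\label{eq:range}
(P\otimes1)\Theta=\Theta\ .
\end{equation}
Every $b\in\cB$ commutes with $\delta$. For positive $b$, we obtain
\begin{equation}\label{eq:smooth}
\Theta^*(b\otimes1)\Theta=\Xi^*(b\otimes E)\Xi\le\Xi^*(b\otimes1)\Xi=\int_U|\eta(y)|^2\alpha_y(b)\,dy\ ,
\end{equation}
where the integral converges in norm. Moreover, with $\eta_x=\mathsf L_x\eta$, we have in the weak sense
\begin{equation}\label{eq:mass}
\Theta^*\Theta=\Xi^*(1\otimes E)\Xi=\int_U\eta_xE\bar\eta_x\,dx\ .
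\end{equation}

Since $|\eta|^2$ is strictly positive, $\tau(E|\eta|^2E)\ne0$. As $E\bar\eta=E\bar\eta E$, there is a unit vector $\xi\in\ran\tau(E)$ with $\tau(E\bar\eta)\xi\ne0$. Let $\psi$ be its vector state, and extend it to a state on all bounded operators on $L^2(U)$. Define $\chi(b)=\psi(\Theta^*(b\otimes1)\Theta)$ for $b\in\cD$. Then \eqref{eq:range} gives $\chi(1-P)=0$, and \eqref{eq:smooth} gives \eqref{eq:dominated}. The integrand in \eqref{eq:mass} is positive and norm continuous. Restricting the integral to a compact neighbourhood of $1$ shows that $\chi(1)>0$.

Let $(t_j)$ be a sequential approximate unit of $\cT_U$. This algebra acts non-degenerately on $\ran\tau(E)$. So \eqref{eq:dominated} and dominated convergence give $\chi(E-t_j)\to0$. Since $\chi(E)=\chi(1)>0$, the functional $\chi$ does not vanish on $\cT_U$. Hence, $\chi(f)=\chi(EfE)>0$ for some positive $f\in C_0(U)$.
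\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:standard}]
Let $\tau_0$ be an irreducible representation of $\cB_0$, and $\tau$ the corresponding one of $\cB$. If $\tau(\cT_U)=0$, then $\tau(fE)=0$ for all $f\in C_0(U)$, so $\tau_0$ is a point evaluation with $E\mapsto0$.

Otherwise, let $\pi$ be the cyclic representation of $\cD$ defined by the functional $\chi$ of Lemma~\ref{lem:average}. The component of the cyclic vector in $\cH_0$ is non-zero. It is fixed by $\pi(P)$, so it lies in $\cH_1$. By Lemma~\ref{lem:joint}, the representation of $\cB_0$ which it generates is contained in a direct integral of standard representations. By \eqref{eq:dominated}, it is also contained in $\int^\oplus\tau_0\circ\alpha_y\,dy$. Lemma~\ref{lem:unique} shows that some $\tau_0\circ\alpha_y$ is standard. Then so is $\tau_0$.
\end{proof}

\begin{theorem}\label{th:su}
Let $G=\SU(n,1)$. For every boundary coset $Y$, the map $T_f\mapsto T_f^Y$ defines an irreducible representation $\sigma_Y$ of $\cT$ on $H^2(Y)$. These representations are pairwise inequivalent and exhaust the spectrum. Moreover, $\cI_{n+1}$ is the algebra of compact operators on $H^2(G)$, and
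\[
\cI_0/\cI_1\cong C_0(G)\ ,\quad\cI_d/\cI_{d+1}\cong C_0(\cY_d)\otimes\K\quad\text{for }1\le d\le n+1\ ,
\]
where $\cY_d$ has its topology as a homogeneous space of $G\times G$.
\end{theorem}

\begin{proof}
For $Y\in\cY_d$ with $d\ge2$, the existence of $\sigma_Y$ is Theorem~\ref{th:levi}. For $d\le1$, compose the case $d=2$ with Theorem~\ref{th:sp} for $\SU(1,1)\cong\Sp(2,\R)$; the double cover splits over lines and points. An irreducible representation of $\cT$ is one of $\cT_U$ with support in $G$. So it is some $\sigma_Y$, by Proposition~\ref{prop:standard} and \S\,\ref{sec:cstar}. The $\sigma_Y$ have distinct kernels, so $\cT$ is of type I \cite[9.1]{dix}.

The orbits of $G\times G$ in the spectrum are the $\cY_d$. There are finitely many, so by Glimm's theorem \cite{glimm}, they are locally closed and carry the topology of homogeneous spaces. Applying the existence statement to $G_V$ in place of $G$ (for a line, the classical symbol map) shows that $\cY_{d-1}$ lies in the closure of $\cY_d$. Hence, this closure is $\cY_0\cup\dotsb\cup\cY_d$, and $\cI_d/\cI_{d+1}$ has the spectrum $\cY_d$.

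This spectrum is homogeneous, so the subquotient is induced from its fibre at $Y$ \cite{echt}. The fibre is the algebra of compact operators on $H^2(Y)$, and the stabiliser of $Y$ acts on $H^2(Y)$ by a unitary representation, namely by normalised translations. So the subquotient is the algebra of compact operators of a Hilbert bundle over $\cY_d$. For $d\ge1$, the fibres have infinite dimension, and the bundle is trivial \cite[10.8]{dix}.
\end{proof}

\section{The spectrum of the Toeplitz algebra and the boundary of the semigroup}

\begin{theorem}\label{th:main}
The following conditions are equivalent.
\begin{enumerate}
\item The support map is a bijection from the spectrum of $\cT$ onto the set of boundary cosets.
\item The support of every irreducible representation of $\cT$ is a boundary coset.
\item The group $G$ is isomorphic to $\Sp(2n,\R)$ or $\SU(n,1)$, for some $n\ge1$.
\end{enumerate}
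\end{theorem}

\begin{proof}
The first condition implies the second. The second implies the third by Theorem~\ref{th:extra}. The third implies the first by Theorems~\ref{th:sp} and~\ref{th:su}.
\end{proof}

\begin{corollary}
Let $G=\Sp(2n,\R)$ or $\SU(n,1)$, and let $x$ be a square matrix over $\cT$. Then $1+x$ is a Fredholm operator if and only if $1+\sigma_Y(x)$ is invertible for every boundary coset $Y\ne G$.
\end{corollary}

\begin{proof}
These $\sigma_Y$ are the irreducible representations of $\cT$ modulo the compact operators. An element of a unital $C^*$-algebra is invertible if and only if it is so in every irreducible representation.
\end{proof}

\end{document}
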